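\documentclass[fleqn]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathbin{\mathsf U}}
\newcommand{\Si}{\mathbin{\mathsf S}}
\newcommand{\F}{\mathsf F}
\newcommand{\Pa}{\mathsf P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cmp}{\mathrel{\triangleleft}}
\newcommand{\NAT}{\mbox{NA-1-TPTL}}
\newcommand{\NAF}{\mbox{NA-FO}}
\newcommand{\NAM}{\mbox{NA-MSO}}
\newcommand{\QF}{\mathrm{Q2MLO}}
\newcommand{\QM}{\mathrm{Q2MSO}}

\begin{document}
\title{On the Expressive Power of Non-adjacent Timed Logics:\\
Reducing Freeze Quantification to Deterministic Freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Non-adjacency is a syntactic restriction under which the one-clock freeze logic with until and since becomes decidable. Krishna, Madnani, Mazo and Pandya introduced it in 2021, together with first-order and second-order variants. They asked whether these logics express more than the older non-punctual logics $\QF$ and EMITL. We show that they do not. Our main result is an explicit translation of non-adjacent first-order formulas into $\QF$, using one-sided intervals with integer end points only. It holds for finite and infinite timed words with weakly monotonic time. Hence non-adjacent 1-TPTL and $\QF$ are equally expressive. The same translation works for second-order formulas, and identifies non-adjacent second-order logic with EMITL over finite timed words. The proof extends the elimination of deterministic freezing, due to Pandya and Shah, to formulas whose witnesses are far from unique.
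\end{abstract}

\section{Introduction}

Real-time logics with future and past modalities become undecidable over dense time once they can state exact distances. Their decidable fragments are therefore obtained by limiting the precision of timing constraints. For metric temporal logic it suffices to forbid singular intervals, which gives MITL \cite{AFH96}. Wilke added automata modalities to obtain EMITL \cite{Wil94}. Hirshfeld and Rabinovich defined the decidable predicate logic $\QF$ \cite{HR06}. Its metric quantifier $\exists y\in x+I$ applies to a formula $\theta(x,y)$ with just two free variables.

For the freeze logic TPTL \cite{AH94}, forbidding singular intervals does not help, since $T-z\in(0,1]$ and $T-z\in[1,2)$ together say $T-z=1$. Krishna, Madnani, Mazo and Pandya \cite{KMMP21a} found a suitable restriction for one clock, called \emph{non-adjacency}. Under any one freeze quantifier, a non-zero constant may serve as an upper bound or as a lower bound, but not as both. For example,
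\[
z.\F\bigl(a\land T-z\in(1,2)\land(b\U(c\land T-z\in(3,4)))\bigr)
\]
is non-adjacent. They proved that the resulting logic, $\NAT$, is decidable and strictly more expressive than MITL. In \cite{KMMP21b} they defined decidable non-adjacent predicate logics NA-GQMLO and NA-GQMSO, in which a whole block of variables is constrained relative to one reference point.

Such formulas relate any number of points lying in different intervals, whereas a quantifier of $\QF$ or a modality of EMITL constrains a single point. It was left open whether this is a real gain. The paper \cite{KMMP21a} asks how $\NAT$ compares with MITL with Pnueli modalities and with $\QF$. The paper \cite{KMMP21b} asks whether NA-GQMLO is strictly more expressive than $\QF$, and raises the corresponding question for EMITL.

Related collapses are known. Ho \cite{Ho19} showed that one-sided intervals suffice for EMITL. Ho and Madnani \cite{HM24} expressed in EMITL the existence of two related points within one interval. The closest result is that of Ho, Krishna, Madnani, Majumdar and Pandya \cite{HKMMP25}. They prove that $\QF$, MITL with past and Pnueli modalities, and \emph{unilateral} TPTL are equally expressive. Unilateral formulas do not mix upper and lower bounds on a frozen time, and this mixing is exactly what non-adjacency permits. We know of no earlier answer to the questions above.

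Our results are as follows. They concern the pointwise semantics with integer constants.
\begin{itemize}
\item Every non-adjacent first-order formula translates effectively into $\QF$ with one-sided intervals. Upper and lower bounds may interleave in any way, and quantifiers may alternate freely.
\item Consequently $\NAT$, NA-GQMLO and $\QF$ are equally expressive, over both finite and infinite timed words.
\item The second-order counterpart also holds. Over finite timed words, NA-GQMSO and EMITL are equally expressive.
\end{itemize}
The translation uses past operators even if the input does not, and we claim no good bound on its size.

Our starting point is an idea of Pandya and Shah \cite{PS11}. If a position is \emph{uniquely} determined by the logic, then any timing constraint on it, even a punctual one, can be checked without punctuality. They used this to embed a deterministic freeze logic in unary MITL. The witnesses of a non-adjacent formula are not unique, so we supply unique positions ourselves. We define a set of \emph{markers} with boundedly many members per time unit. The $j$th marker after the reference point is uniquely determined, and boundedly many values of $j$ suffice. Where markers are absent for a whole time unit, the word repeats itself so often that the duplicator of an Ehrenfeucht--Fra\"{\i}ss\'e (EF) game can choose her positions independently of each other.

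Two further ingredients are borrowed. That boundedly many witnesses per time unit suffice is the principle behind \cite{AFH96,Wil94,KMMP21a}, and minimal factors with bounded overlap are used in \cite{Ho19,HM24}. Lemma~\ref{lem:colour} is an argument about Green's relations of the kind familiar from factorization forests \cite{Sim90}.

Section~\ref{sec:logics} defines the logics. Section~\ref{sec:games} sets up the untimed tools, and Section~\ref{sec:markers} constructs the markers. Section~\ref{sec:embed} gives the translation. Section~\ref{sec:compare} derives the equivalences with temporal logics.

\section{Timed Logics: Syntax and Semantics}
\label{sec:logics}

\subsection{Preliminaries}
A \emph{timed word} over a finite alphabet $\Sigma$ is a non-empty finite or infinite sequence $(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$ with $\sigma_i\in\Sigma$ and real time stamps $0\le\tau_1\le\tau_2\le\cdots$. In an infinite word the time stamps are unbounded. Two formulas are \emph{equivalent} if they agree at every position of every timed word. The symbol $\cmp$ stands for $<$ or $\le$.

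A \emph{cut} is an integer $\kappa\ge0$ not exceeding the length of the word. It lies just after position $\kappa$. For cuts $\kappa\le\kappa'$, the \emph{factor} $(\kappa,\kappa']$ consists of the positions $\kappa+1,\dots,\kappa'$. A \emph{stretch} is a non-empty, possibly infinite, set of consecutive cuts. A position or a factor \emph{lies in} a stretch if the cuts on both sides of it belong to that stretch.

For a real $t$, let $w$ be the number of positions with $\tau_i\le t$, and $w'$ the number with $\tau_i<t+1$. The stretch $[w,w']$ is called the \emph{window} at $t$. The positions lying in it are those with time stamps in $(t,t+1)$.

\subsection{The Freeze Logic}
Formulas of 1-TPTL have one clock $z$ and the syntax
\[
\phi::=a\mid T-z\cmp c\mid\neg\phi\mid\phi\land\phi\mid\phi\U\phi\mid\phi\Si\phi\mid z.\phi
\qquad(a\in\Sigma,\ c\in\mathbb Z).
\]
Until and since are strict, and $\F\phi$ abbreviates $\top\U\phi$. The freeze quantifier $z.\phi$ stores the current time stamp in $z$. The \emph{guard} $T-z\cmp c$ compares the current time stamp $T$ with the stored one. We consider closed formulas.

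A guard is \emph{positive} if an even number of negations separates it from the quantifier binding it, and \emph{negative} otherwise. A formula is \emph{non-adjacent} if, for each freeze quantifier and each $c\ne0$, the guards with constant $c$ bound by that quantifier are all positive or all negative. We call $c$ \emph{upper} in the first case and \emph{lower} in the second. These formulas form $\NAT$.

This restates the definition of \cite{KMMP21a}, which uses negation normal form and constraints $T-z\in I$. The right end of $I$ gives a positive guard, and its left end gives a negative one.

\subsection{Predicate Logics}
Variables range over positions. Let $\Phi$ be a set of formulas with one free variable. A \emph{layer} over $\Phi$ is a first-order formula $\psi(x)$ whose only free variable $x$, the \emph{anchor}, is never quantified. Its atoms are
\[
a(y),\qquad y<y',\qquad y=y',\qquad \phi(y)\ \ (\phi\in\Phi),\qquad \tau_y-\tau_x\cmp c\ \ (c\in\mathbb Z).
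\]
Atoms of the last kind are its guards. The layer is non-adjacent if, for each $c\ne0$, its guards with constant $c$ are all positive or all negative. Guards inside the formulas $\phi$ are not counted.

\begin{itemize}
\item $\NAF$ is the least set containing all non-adjacent layers over itself.
\item $\QF$ is the least set containing, over itself, the guard-free layers and the layers
\[
\exists y\,(x<y\land\tau_y-\tau_x\in I\land\theta(x,y)),\qquad
\exists y\,(y<x\land\tau_x-\tau_y\in I\land\theta(x,y)).
\]
Here $\theta$ is guard-free, and $I$ is a non-singular interval with end points in $\mathbb N\cup\{\infty\}$.
\item $\QF^{0,\infty}$ is the fragment of $\QF$ in which every $I$ contains $0$ or is unbounded.
\end{itemize}
Allowing layers to quantify over sets of positions gives $\NAM$, $\QM$ and $\QM^{0,\infty}$.

The logics NA-GQMLO and NA-GQMSO of \cite{KMMP21b} use blocks
\[
\exists y_1\in x+I_1\cdots\exists y_k\in x+I_k\ \theta(x,y_1,\dots,y_k)
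\]
with non-adjacent intervals. Such a block is a non-adjacent layer. So these two logics lie between $\QF$ and $\NAF$, and between $\QM$ and $\NAM$, respectively.

We treat both cases together. From now on $\Q$ denotes $\QF^{0,\infty}$ in the first-order case and $\QM^{0,\infty}$ in the second-order case. A property of positions is \emph{definable} if a guard-free formula over $\Q$ expresses it. Thus definable properties of one position are themselves in $\Q$. Formulas may also speak about cuts. A cut is represented by an adjacent position, with the first and last cut handled by separate disjuncts.

\section{EF Games, Types and Colours}
\label{sec:games}

A \emph{labelling} is a finite list of formulas of $\Q$. It turns a timed word into an untimed word over an alphabet $\Gamma$ of truth vectors.

Fix $q$. Two words over $\Gamma$ have the same \emph{type} if the duplicator wins the $q$-round EF game on them, with set moves in the second-order case. Equivalently, they satisfy the same sentences of quantifier rank $q$. We use the following standard facts \cite{Tho97}.
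\begin{itemize}
\item There are finitely many types, and each is effectively described by a sentence.
\item Suppose two words are split into the same number of pieces, and corresponding pieces have the same type. Then the duplicator wins on the whole words by playing piece by piece. This remains so if we add unary predicates that are unions of corresponding pieces, or distinguish a position in a piece that is identical in both words.
\end{itemize}
In particular, the types of finite words form a finite monoid.

More generally, let $\eta:\Gamma^*\to M$ be a morphism to a finite monoid such that each $\eta^{-1}(m)$ is described by a sentence. We call such a morphism \emph{definable}, and write $\eta(\kappa,\kappa']$ for the \emph{value} of a factor.

Let $Z$ be a stretch with least cut $\lambda$. As $\kappa$ runs through $Z$, the ideals $M\eta(\lambda,\kappa]M$ decrease. Let $J(Z)$ be the smallest of them. The value of any factor in $Z$ generates an ideal containing $J(Z)$. The factor is \emph{full} in $Z$ if that ideal equals $J(Z)$. A factor in $Z$ that contains a full factor is therefore full. A cut of $Z$ is \emph{left-full} if a full factor ends at it, \emph{right-full} if a full factor starts at it, and \emph{central} if it is both.

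\begin{definition}
Let $\eta$ be the morphism sending a finite word to its type. The \emph{$Z$-colour} of a cut $\kappa\in Z$ is the triple $(\ell_Z(\kappa),r_Z(\kappa),R_Z(\kappa))$, where
\begin{itemize}
\item $\ell_Z(\kappa)=\eta(\lambda,\kappa]$;
\item $r_Z(\kappa)$ is the type of the finite or infinite part of $Z$ after $\kappa$;
\item $R_Z(\kappa)$ is the smallest of the right ideals $\eta(\kappa,\kappa']M$ with $\kappa\le\kappa'\in Z$.
\end{itemize}
\end{definition}
There are finitely many colours. If $Z$ is definable, then so are its colours and its full factors.

\begin{lemma}\label{lem:colour}
Let $Z$ be a stretch.
\begin{enumerate}
\item[(a)] If $(\kappa,\kappa']$ is full and has value $t$, then $tM=R_Z(\kappa)$. Moreover, $t$ is determined by the $Z$-colours of $\kappa$ and $\kappa'$.
\item[(b)] Whether a cut of $Z$ is left-full, and whether it is right-full, depends only on its $Z$-colour.
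\end{enumerate}
\end{lemma}
\begin{proof}
Finite monoids are stable \cite{Pin86}: $MtvM=MtM$ implies $tvM=tM$, and $MstM=MtM$ implies $Mst=Mt$.

(a) Every extension of $(\kappa,\kappa']$ to the right within $Z$ is full. By stability its value generates the right ideal $tM$. Hence $tM=R_Z(\kappa)$.

Put $s=\ell_Z(\kappa)$, so that $st=\ell_Z(\kappa')$. We show that $t$ is the only element $t'$ with $t'M=R_Z(\kappa)$ and $st'=\ell_Z(\kappa')$. The factor $(\lambda,\kappa']$ is full, so stability gives $t=ust$ for some $u$. Since $t'M=tM$, we have $t'=tv$ for some $v$. Then
\[
t'=tv=ustv=ust'=ust=t.
\]

(b) A cut $\kappa$ is left-full iff $M\ell_Z(\kappa)M=J(Z)$. It is right-full iff $MR_Z(\kappa)=J(Z)$.
\qed
\end{proof}

\section{Deterministic Freezing at Markers}
\label{sec:markers}

\subsection{One-sided Tests}
\begin{proposition}\label{prop:test}
Let $\theta(x,y)$ be definable and $c\ne0$. Then the formulas
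\[
\exists y\,(\tau_y-\tau_x\cmp c\land\theta(x,y))\qquad\text{and}\qquad
\exists y\,(\neg(\tau_y-\tau_x\cmp c)\land\theta(x,y))
\]
are expressible in $\Q$. The relation $\tau_y<\tau_{y'}$ is definable.
\end{proposition}
\begin{proof}
Split into the cases $y<x$, $y=x$ and $y>x$. In each case the timing condition is true, is false, or places $|\tau_y-\tau_x|$ in a non-singular interval that contains $0$ or is unbounded.

Next, ``the next position has a larger time stamp'' is a formula of $\Q$ with interval $(0,\infty)$. We have $\tau_y<\tau_{y'}$ iff this formula holds at some $v$ with $y\le v<y'$.
\qed
\end{proof}
When $\theta$ determines $y$ uniquely, several such tests refer to the same position, so they locate it exactly with respect to the integers. This is the observation of \cite{PS11}. We now produce enough positions of this kind.

\subsection{Designing the Markers}
Let $P$ be a formula of $\Q$ and $N\ge1$. A $P$-position $y$ is \emph{crowded} if the $N$th $P$-position before $y$ and the $N$th $P$-position after $y$ both exist and are less than one time unit apart. Otherwise $y$ is \emph{sparse}.

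\begin{lemma}\label{lem:sparse}
Sparseness is expressible in $\Q$. A half-open time interval of length $1$ contains at most $2N$ sparse positions. If a stretch $Z$ contains a $P$-position but no sparse one, then every window contained in $Z$ contains at least $N$ $P$-positions.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:test}, $\Q$ can say that the $2N$th $P$-position after the current one is at distance less than $1$. Evaluating this at the $N$th $P$-position before $y$ expresses that $y$ is crowded.

Among the $P$-positions in a half-open unit interval, all but the first $N$ and the last $N$ are crowded.

Suppose the window at $t$ is contained in $Z$ and has fewer than $N$ $P$-positions. If it has one, let $y$ be any of them. Otherwise $Z$ has a $P$-position on one side of the window, and we let $y$ be the $P$-position nearest to the window on that side. In both cases $y$ lies in $Z$. The $N$th $P$-position before $y$, if it exists, has time stamp at most $t$. The $N$th one after $y$, if it exists, has time stamp at least $t+1$. So $y$ is sparse, a contradiction.
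\qed
\end{proof}

A formula has \emph{bounded density} if, for some computable $D$, it holds at no more than $D$ positions in any half-open time interval of length $1$.

\begin{lemma}\label{lem:full}
Let a labelling, a definable morphism $\eta:\Gamma^*\to M$ and $k\ge1$ be given. We can construct a formula $\xi\in\Q$ of bounded density with the following property. If no $\xi$-position lies in the stretch $Z$, then every window contained in $Z$ contains $k$ successive disjoint factors that are full in $Z$.
\end{lemma}
\begin{proof}
Let $K$ be an ideal of $M$ with $1\notin K$. A factor is \emph{$K$-minimal} if its value is in $K$ and no proper subfactor has its value in $K$. Let $P_K$ hold at the first positions of $K$-minimal factors. This is definable. Put $N=k|M|+1$, and let $\xi$ say that the current position is a sparse $P_K$-position for some $K$. By Lemma~\ref{lem:sparse}, $\xi$ has bounded density.

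Take $Z$ and a window as in the statement, and put $K=J(Z)$. If $1\in K$, then empty factors are full and we are done. Otherwise $Z$ contains a $K$-minimal factor. By Lemma~\ref{lem:sparse}, the window contains $P_K$-positions $i_1<\dots<i_N$.

No $K$-minimal factor contains another, so they end in the order in which they start. We claim that the one starting at $i_l$ ends before $p=i_{l+|M|}$. If not, the $|M|+1$ factors starting at $i_l,\dots,i_{l+|M|}$ all contain $p$. For two of them, starting at $i<i'$, we then have $\eta(i-1,p]=\eta(i'-1,p]$. Let $j\ge p$ be the last position of the one starting at $i$. Then $\eta(i'-1,j]=\eta(i-1,j]\in K$, contradicting its minimality.

So the factors starting at $i_1,i_{1+|M|},\dots,i_{1+(k-1)|M|}$ are disjoint and end before $i_N$. They lie in $Z$ and have values in $J(Z)$. Hence they are full.
\qed
\end{proof}

Applying this lemma twice gives windows that also contain every central colour.

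\begin{lemma}\label{lem:markers}
Let a labelling and a rank $q$ be given, and let $\eta$ be the type morphism. We can construct a formula of $\Q$ of bounded density, whose positions are called \emph{markers}, with the following property. Let $Z$ be a stretch in which no marker lies, and let $[w,w']\subseteq Z$ be a window. Then there are cuts $w\le\alpha\le\beta\le w'$ such that
\begin{enumerate}
\item[(a)] the factor $(\alpha,\beta]$ is full in $Z$;
\item[(b)] the cuts of $Z$ that are $\le\beta$ are right-full, and those that are $\ge\alpha$ are left-full;
\item[(c)] the $Z$-colour of any central cut occurs both in $[w,\alpha]$ and in $[\beta,w']$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi_1$ be given by Lemma~\ref{lem:full} for $\eta$ and $k=1$. Each cut belongs to exactly one maximal stretch $Y$ without $\xi_1$-positions. Call its $Y$-colour its \emph{coarse colour}. Coarse colours are definable.

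Extend the labelling so that each position also carries the coarse colours of its two adjacent cuts. Let $\eta'$ send a word to the pair consisting of its $\eta$-value and the set of coarse colours it carries. Sets are multiplied by union. This is a definable morphism. Let $\xi_2$ be given by Lemma~\ref{lem:full} for $\eta'$ and $k=5$. The markers are the positions satisfying $\xi_1\lor\xi_2$.

Now take $Z$ and $[w,w']$ as in the statement. The window contains successive disjoint factors $B_1,\dots,B_5$ that are full in $Z$ for $\eta'$. Considering the two components of $\eta'$ separately, we see that each $B_i$ is full in $Z$ for $\eta$. Also, every coarse colour occurring in $Z$ occurs at a cut of $B_i$, end points included. (If $Z$ is a single cut, this is trivial.) From here on, fullness refers to $\eta$.

Put $(\alpha,\beta]=B_3$. Then (a) holds, and (b) follows from the fullness of $B_4$ and $B_2$. All cuts of $B_2$ and $B_4$ are central, because of $B_1$ and $B_5$. So for (c) it suffices to show that the $Z$-colour of a central cut $\kappa$ is determined by its coarse colour.

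Let $Y\supseteq Z$ be the maximal stretch without $\xi_1$-positions. The window contains a factor that is full in $Y$, and this factor lies in $Z$. Hence $J(Y)=J(Z)$, and a factor in $Z$ is full in $Z$ iff it is full in $Y$. We apply Lemma~\ref{lem:colour}(a) to the three components of the $Z$-colour.
\begin{itemize}
\item Let $\lambda$ be the least cut of $Z$. The factor $(\lambda,\kappa]$ is full. So $\ell_Z(\kappa)$ is determined by the coarse colours of $\lambda$ and $\kappa$.
\item Some full factor in $Z$ starts at $\kappa$. If $t$ is its value, then $R_Z(\kappa)=tM=R_Y(\kappa)$.
\item If $Z$ is infinite, then $r_Z(\kappa)=r_Y(\kappa)$. If $Z$ has a greatest cut $\lambda'$, then $(\kappa,\lambda']$ is full. So $r_Z(\kappa)$ is determined by the coarse colours of $\kappa$ and $\lambda'$. \qed
\end{itemize}
\end{proof}

\section{Embedding Non-adjacent Logics into $\QF$ and $\QM$}
\label{sec:embed}

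\begin{theorem}\label{thm:main}
Every formula of $\NAF$ can be effectively translated into an equivalent formula of $\QF^{0,\infty}$. Every formula of $\NAM$ can be effectively translated into an equivalent formula of $\QM^{0,\infty}$.
\end{theorem}

By induction on the nesting of layers, it suffices to translate one non-adjacent layer $\psi(x)$ over $\Q$. The rest of this section does so.

\paragraph{One comparison per constant.}
Guards with constant $0$ are definable by Proposition~\ref{prop:test}, so we remove them. For a constant $c\ne0$, consider the sets
\[
L=\{y\mid\tau_y-\tau_x<c\},\quad E=\{y\mid\tau_y-\tau_x\le c\},\quad
E^-=\{y\mid\exists y'\in E.\ \tau_y<\tau_{y'}\}.
\]
We have $E^-\subseteq L\subseteq E$, and $E^-=L$ whenever $L\ne E$. Write $\psi(L,E)$ to display the two kinds of guards with constant $c$. If $c$ is upper, then $\psi$ is monotone in both arguments, and hence
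\[
\psi(L,E)\iff\psi(L,L)\lor\psi(E^-,E).
\]
The first disjunct uses $c$ only with $<$. The second uses it only with $\le$, since $\tau_y<\tau_{y'}$ is definable. No polarity changes. If $c$ is lower, we apply the same step to $\neg\psi$.

Repeating this for every constant yields a Boolean combination of non-adjacent layers in which each constant has a single comparison. We may therefore assume that the guards of $\psi$ are $\tau_y-\tau_x\cmp_i c_i$ for non-zero integers $c_1<\dots<c_m$, with $m\ge1$.

\paragraph{Exact cuts and safe cuts.}
Fix a timed word and a position $x$. The \emph{exact cut} $\kappa_i$ is the number of positions $y$ satisfying the $i$th guard. It is finite, because time stamps are unbounded in infinite words. For a tuple $\bar\mu$ of cuts, let $\psi[\bar\mu]$ be the guard-free formula obtained by replacing the $i$th guard with $y\le\mu_i$. Thus $\psi$ holds at $x$ iff $\psi[\bar\kappa]$ does.

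A cut $\mu$ is \emph{safe for $i$} if $c_i$ is upper and $\mu\le\kappa_i$, or $c_i$ is lower and $\mu\ge\kappa_i$. By monotonicity,
\begin{equation}\label{eq:mono}
\text{if each $\mu_i$ is safe for $i$ and $\psi[\bar\mu]$ holds, then $\psi$ holds.}
\end{equation}

\paragraph{Naming the stretches.}
Take the labelling consisting of the letters and the formulas of $\Q$ that occur as atoms in $\psi$. Let $q$ be the quantifier rank of $\psi$. Take the markers of Lemma~\ref{lem:markers}, with density bound $D$.

The markers and the position $x$ divide the cuts into maximal stretches
\[
\dots,\ Z_{-2},\ Z_{-1},\ Z_1,\ Z_2,\ \dots,
\]
where $Z_{-1}$ ends just before $x$ and $Z_1$ starts just after $x$. For each fixed $j$, membership in $Z_j$ is definable from $x$ by counting markers.

Let $C=\max_i|c_i|$ and $H=D(C+1)+1$. Every position between $x$ and an exact cut is within time $C$ of $x$. So each exact cut belongs to some $Z_j$ with $|j|\le H$.

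Call a tuple $\bar\mu$ of cuts \emph{spread} if, whenever $\mu_i$ and $\mu_{i+1}$ belong to the same $Z_j$, we have $\mu_i\le\mu_{i+1}$ and the factor $(\mu_i,\mu_{i+1}]$ is full in $Z_j$.

\paragraph{The translation.}
Let $\bar\jmath$ range over $m$-tuples of non-zero integers of absolute value at most $H$. Let $\bar\chi$ range over $m$-tuples of colours. We define $\psi^*(x)$ as the disjunction, over all $\bar\jmath$ and $\bar\chi$, of the conjunction of the following conditions.
\begin{enumerate}
\item[(T1)] For each $i$, the exact cut $\kappa_i$ belongs to $Z_{j_i}$.
\item[(T2)] For each $i$, some cut $\nu_i\in Z_{j_i}$ is safe for $i$ and has $Z_{j_i}$-colour $\chi_i$.
\item[(T3)] There is a spread tuple $\bar\mu$ satisfying $\psi[\bar\mu]$, such that each $\mu_i$ belongs to $Z_{j_i}$ and has $Z_{j_i}$-colour $\chi_i$.
\end{enumerate}
Each condition in (T1) and (T2) concerns a single constant. Condition (T3) relates all the cuts, but it has no guard.

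\begin{proposition}
The property $\psi^*$ is expressible in $\Q$.
\end{proposition}
\begin{proof}
Condition (T3) is definable. A cut $\nu$ satisfies $\nu\le\kappa_i$ iff $\nu=0$ or position $\nu$ satisfies the $i$th guard. It satisfies $\nu\ge\kappa_i$ iff it is the last cut or position $\nu+1$ violates that guard. By Proposition~\ref{prop:test}, $\Q$ can therefore say that a cut with a given definable property exists on a given side of $\kappa_i$. This covers (T2). It also covers (T1), which holds iff $Z_{j_i}$ has a cut $\le\kappa_i$ and a cut $\ge\kappa_i$.
\qed
\end{proof}

Let $W_i=[w_i,w'_i]$ be the window at $\tau_x+c_i$. Since $c_{i+1}\ge c_i+1$, we have
\begin{equation}\label{eq:window}
\kappa_i\le w_i\le w'_i\le\kappa_{i+1}\qquad(1\le i<m).
\end{equation}

\begin{lemma}
If $\psi$ holds at $x$, then so does $\psi^*$.
\end{lemma}
\begin{proof}
Read off $\bar\jmath$ and $\bar\chi$ from the exact cuts, and take $\bar\nu=\bar\mu=\bar\kappa$. The tuple $\bar\kappa$ is spread by (\ref{eq:window}) and Lemma~\ref{lem:markers}(a).
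\qed
\end{proof}

\paragraph{The duplicator's strategy.}
For the converse we are given a tuple $\bar\mu$ that is spread but may be unsafe, and a tuple $\bar\nu$ that is safe but may not be spread. The duplicator answers $\bar\mu$ with a tuple that is both.

\begin{lemma}
If $\psi^*$ holds at $x$, then so does $\psi$.
\end{lemma}
\begin{proof}
Let $\bar\jmath,\bar\chi,\bar\nu,\bar\mu$ witness (T1)--(T3). By (T1), the sequence $\bar\jmath$ is non-decreasing. We construct a spread tuple $\bar\mu'$ in which each $\mu'_i$ is safe for $i$, belongs to $Z_{j_i}$ and has colour $\chi_i$.

Consider one stretch $Z=Z_j$, and let $p,\dots,p'$ be the indices $i$ with $j_i=j$. For $p\le i<p'$, the window $W_i$ is contained in $Z$, by (T1) and (\ref{eq:window}). Let $\alpha_i\le\beta_i$ be the cuts of $W_i$ given by Lemma~\ref{lem:markers}. We choose $\mu'_i$ so that
\begin{equation}\label{eq:place}
\beta_{i-1}\le\mu'_i\ \text{ if } i>p,\qquad\qquad \mu'_i\le\alpha_i\ \text{ if } i<p'.
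\end{equation}

\emph{Case 1: $c_i$ is upper.} Every safe cut satisfies the second condition of (\ref{eq:place}), since $\kappa_i\le\alpha_i$. If $\nu_i$ also satisfies the first, put $\mu'_i=\nu_i$. Otherwise $i>p$ and $\nu_i<\beta_{i-1}$. Then $\nu_i$ is right-full by Lemma~\ref{lem:markers}(b). The cut $\mu_i$ is left-full because $\bar\mu$ is spread, so $\nu_i$ is left-full by Lemma~\ref{lem:colour}(b). Thus $\nu_i$ is central. By Lemma~\ref{lem:markers}(c), we can choose $\mu'_i\in[\beta_{i-1},w'_{i-1}]$ of colour $\chi_i$. This cut is safe, since $w'_{i-1}\le\kappa_i$.

\emph{Case 2: $c_i$ is lower.} Every safe cut satisfies the first condition of (\ref{eq:place}), since $\beta_{i-1}\le\kappa_i$. If $\nu_i$ also satisfies the second, put $\mu'_i=\nu_i$. Otherwise $i<p'$ and $\nu_i>\alpha_i$. Then $\nu_i$ is left-full. It is also right-full, because $\mu_i$ is. So we can choose $\mu'_i\in[w_i,\alpha_i]$ of colour $\chi_i$. This cut is safe, since $\kappa_i\le w_i$.

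By (\ref{eq:place}), the factor $(\mu'_i,\mu'_{i+1}]$ contains the full factor $(\alpha_i,\beta_i]$ for $p\le i<p'$. Hence $\bar\mu'$ is spread.

Now compare the pieces into which $\bar\mu$ and $\bar\mu'$ divide $Z$. The first pieces have the same type, since $\ell_Z(\mu_p)=\ell_Z(\mu'_p)$. So do the last pieces, since $r_Z(\mu_{p'})=r_Z(\mu'_{p'})$. Corresponding inner pieces are full and have end points of equal colours. They have the same type by Lemma~\ref{lem:colour}(a).

The parts of the word outside the stretches $Z_{j_i}$, one of which contains $x$, are the same for both tuples. The sets $\{y\mid y\le\mu_i\}$ and $\{y\mid y\le\mu'_i\}$ are unions of corresponding pieces. So the duplicator wins the $q$-round game on the two marked words, and $\psi[\bar\mu]$ implies $\psi[\bar\mu']$. By (\ref{eq:mono}), $\psi$ holds at $x$.
\qed
\end{proof}

Every step of the construction is effective. This completes the proof of Theorem~\ref{thm:main}.

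\section{Comparing the Temporal Logics}
\label{sec:compare}

\subsection{Non-adjacent 1-TPTL}
We use the following consequence of Rabinovich's normal form \cite[Section~4]{Rab14}, which holds over all Dedekind complete chains. Over finite words and $\omega$-words, a formula $x<y\land\theta(x,y)$ of first-order logic with order is effectively equivalent to a finite disjunction of conditions of this form:
\begin{quote}
there are positions $x=y_0<y_1<\dots<y_n=y$ such that $\gamma_l$ holds at $y_l$ for $0\le l\le n$, and $\delta_l$ holds strictly between $y_{l-1}$ and $y_l$ for $1\le l\le n$.
\end{quote}
Here the $\gamma_l$ and $\delta_l$ are untimed formulas with until and since.

\begin{theorem}\label{thm:fo}
Over finite and infinite timed words, the logics $\NAT$, $\NAF$, NA-GQMLO, $\QF$ and $\QF^{0,\infty}$ are effectively equally expressive.
\end{theorem}
\begin{proof}
The standard translation turns each subformula $z.\phi$ into a layer. It preserves the polarity of guards, because until and since are positive in both arguments. Hence $\NAT\subseteq\NAF$. Theorem~\ref{thm:main} gives $\NAF\subseteq\QF^{0,\infty}\subseteq\QF$. As noted earlier, NA-GQMLO lies between $\QF$ and $\NAF$.

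It remains to translate $\QF$ into $\NAT$. We use induction on layers, treating the closed formulas already obtained as letters. Guard-free layers are handled by Kamp's theorem \cite{Rab14}. By the normal form, a layer $\exists y\,(x<y\land\tau_y-\tau_x\in I\land\theta(x,y))$ is a disjunction of formulas
\[
\gamma_0\land z.\bigl(\delta_1\U(\gamma_1\land\delta_2\U(\cdots\delta_n\U(\gamma_n\land T-z\in I)\cdots))\bigr).
\]
The displayed freeze quantifier binds just one constraint, and $I$ is non-singular. So the formula is non-adjacent. Layers with $y<x$ are symmetric.
\qed
\end{proof}

In \cite{HKMMP25}, $\QF$ is shown to be as expressive as MITL with past and Pnueli modalities, and as unilateral TPTL with past. In the setting of that paper, Theorem~\ref{thm:fo} therefore identifies $\NAT$ with both logics. This answers the question of \cite{KMMP21a}.

\subsection{Automata Modalities}
The logic EMITL is built from letters, Boolean connectives and modalities $\F_I^{\mathcal A}(\phi_1,\dots,\phi_k)$ and $\Pa_I^{\mathcal A}(\phi_1,\dots,\phi_k)$. Here $I$ is non-singular and $\mathcal A$ is a finite automaton. The first modality holds at $i$ if there is $j\ge i$ with $\tau_j-\tau_i\in I$ such that $\mathcal A$ accepts the truth vectors of $\phi_1,\dots,\phi_k$ at positions $i,\dots,j$. The second is its mirror image.

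\begin{theorem}
Over finite timed words, the logics $\NAM$, NA-GQMSO, $\QM$ and EMITL are effectively equally expressive.
\end{theorem}
\begin{proof}
Regular languages are definable in monadic second-order logic, so
\[
\mathrm{EMITL}\subseteq\QM\subseteq\text{NA-GQMSO}\subseteq\NAM.
\]
Theorem~\ref{thm:main} gives $\NAM\subseteq\QM$. We translate $\QM$ into EMITL by induction on layers.

By composition, a guard-free formula $x<y\land\theta(x,y)$ is a finite disjunction of conditions of the following kind: the prefix before $x$, the factor from $x$ to $y$, and the suffix after $y$ belong to three given regular languages. The first and last positions of a word are expressible in EMITL. So the condition on the prefix is a $\Pa_{[0,\infty)}$ formula evaluated at $x$, and the condition on the suffix is an $\F_{[0,\infty)}$ formula evaluated at $y$.

A single modality $\F_I^{\mathcal A}$ then checks the middle factor, the timing constraint and the formula at $y$. Layers with $y<x$ are symmetric. Guard-free layers need only the prefix, the letter at $x$ and the suffix.
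\qed
\end{proof}

\end{document}
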